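# Gibbs models for ergodic actions of finite, positive entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an ergodic $\mathbb Z^d$-action ($d\ge1$) is isomorphic to a Gibbs measure with finitely many spins if and only if its entropy is finite and positive. The potential has summable oscillations, is arbitrarily close to a site potential, and has no other equilibrium measure. Consequently every such action has a finite generator whose exchangeable $\sigma$-algebra is the Pinsker algebra. No prescribed rate of decay for the potential would suffice.

*2020 Mathematics Subject Classification.* 37D35, 37A35, 60G09, 60G60.

## Introduction

Fix a finite set $S$ of spins, with at least two elements, and let $T$ be the shift action of $\mathbb Z^d$ on $X=S^{\mathbb Z^d}$. Two configurations are in the *tail relation* $\mathfrak T$ if they differ at finitely many sites. They are in the *exchangeable relation* $\mathcal E\subset\mathfrak T$ if a permutation of finitely many sites carries one to the other. A *Gibbs* (or *conformal*) measure is one whose Radon–Nikodym cocycle on $\mathfrak T$ comes from a potential.

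We ask which measure preserving systems have the form $(X,\mu,T)$ with $\mu$ a shift invariant Gibbs measure.

For $d=1$ and a Hölder potential, only Bernoulli shifts do. Aaronson and Nakada [AN], using a construction of Burton and Steif [BS], found a nearest neighbour potential on $\mathbb Z^3$ whose equilibrium measures exhibit five different spectral behaviours. There are also Markov random fields which are K but not Bernoulli [Ho], and finite range models with quasicrystalline Gibbs states [MT]. For long range interactions, Israel's convexity method [I] gives Gibbs states with various kinds of long range order (see also [EM]). These are examples with particular properties. At the other extreme, any ergodic measure is an equilibrium measure for some continuous function [R], but it need have no Gibbs property.

Theorem 1 gives the complete answer: **finite, positive entropy is the only restriction**. This holds in every dimension, even for potentials arbitrarily close to those of product measures. The closest earlier result known to us is Kalikow's [Ka]. He realized transformations having positive entropy and the weak Pinsker property as processes with continuous one-sided conditional probabilities, on an infinite alphabet.

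Theorem 2 is an application to exchangeability. Petersen and Schmidt [PS] raised the question of whether K-automorphisms have *super-K* generators, that is, generators obeying the Hewitt–Savage zero-one law. Petersen and Thouvenot [PT] obtained one-sided super-K generators in the presence of a Bernoulli direct factor. We obtain two-sided ones for all K-actions of finite entropy. Theorem 3 shows that long range potentials cannot be avoided in theorem 1.

As in [I], the potential is a sum of small perturbations supplied by convex duality. This method controls the resulting process only up to small errors, and small errors can destroy a generator. Our main step (proposition 3.1) writes a factor of small entropy into a process without any error, while preserving the variational inequality that duality requires. It uses zero-error stationary coding, an idea found in [Ki]. Austin's weak Pinsker theorem then recovers the whole action from such a factor.

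Definitions are in §0 and the theorems are in §1. Theorem 1 is proved in §§2–4, and theorems 2 and 3 in §5.

## §0 Definitions

### 0.1 Potentials and Gibbs measures

The shift is $(T_jx)_k=x_{j+k}$. A *cube* is a translate of $\Lambda_L=[0,L)^d\cap\mathbb Z^d$. For continuous $G:X\to\mathbb R$ put
$$\operatorname{osc}_kG=\sup\{|G(x)-G(y)|:\ x_j=y_j\ \forall j\ne k\},\qquad \|G\|=\sum_{k\in\mathbb Z^d}\operatorname{osc}_kG .$$
We call $G$ a *potential* if $\|G\|<\infty$. It is *local* if it depends on finitely many coordinates, and a *site potential* if it depends only on $x_0$. We have
$$|G(x)-G(y)|\le\sum_{k:\,x_k\ne y_k}\operatorname{osc}_kG .$$
Hence the potentials modulo constants form a Banach space, and $\sup G-\inf G\le\|G\|$. Also, the cocycle
$$\Psi_G(x,y)=\sum_{j\in\mathbb Z^d}\big(G(T_jy)-G(T_jx)\big)\qquad((x,y)\in\mathfrak T)$$
converges absolutely.

For $\Lambda$ finite and $a\in S^\Lambda$, let $ax$ be $x$ with $x_\Lambda$ replaced by $a$. A probability $\mu$ on $X$ is *$G$-Gibbs* if for all such $\Lambda$ and $a$,
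$$\mu(x_\Lambda=a\mid x_{\Lambda^c})=g_\Lambda(a|x):=\Big(\sum_{a'\in S^\Lambda}e^{\Psi_G(ax,a'x)}\Big)^{-1}.$$
The kernels $g_\Lambda$ are continuous and strictly positive. Shift invariant $G$-Gibbs measures always exist ([G], chapters 4 and 5).

### 0.2 Equilibrium measures

Let $\mathcal P$ be the compact convex set of shift invariant probabilities on $X$. For $\mu,\nu\in\mathcal P$ put
$$F_G(\mu)=h(\mu)+\int G\,d\mu,\qquad \operatorname{def}_G(\nu)=\sup_{\mu\in\mathcal P}F_G(\mu)-F_G(\nu).$$
The function $F_G$ is affine and upper semicontinuous. We call $\nu$ an *equilibrium measure* if $\operatorname{def}_G(\nu)=0$.

Let $\bar d(\mu,\nu)$ be the supremum over cubes $\Lambda$ of $|\Lambda|^{-1}$ times the transportation distance between $\mu_\Lambda$ and $\nu_\Lambda$, for the Hamming metric.

### 0.3 Actions, processes and towers

An *action* is a probability preserving $\mathbb Z^d$-action. A *factor* is an invariant sub-$\sigma$-algebra. The *Pinsker algebra* is the largest factor of zero entropy, and the action is *K* if this is trivial. An ergodic action with positive entropy is free. We write $H$ for Shannon entropy and $H(t)=H(t,1-t)$.

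A measurable function $x_0$ on an action with measure $m$ defines a *field* $x=(x_0\circ T_k)_k$, which generates a factor $\sigma(x)$. A *process* is a field with values in $\{0,1\}$. We apply $h$, $F_G$ and $\operatorname{def}_G$ to a process through its law. The processes on a given action form a complete metric space under
$$|x-y|=m(x_0\ne y_0).$$
The entropy $h(x)$ and the relative entropies $h(x|\mathcal A)$ are continuous in this metric.

A *tower* of side $L$ is a stationary random family of disjoint translates of $\Lambda_L$, called *blocks*. By the Rokhlin lemma, every free factor contains towers of any side which cover the origin with probability as close to $1$ as we wish.

### 0.4 Results used

* **(A)** I.i.d. fields of equal entropy are isomorphic [OW].
* **(B)** If $\Omega$ is ergodic, $0<h(\Omega)<\infty$ and $\gamma>0$, then $\Omega$ is the product of a Bernoulli action and an action $Y$ with $0<h(Y)<\gamma$. This is the weak Pinsker theorem [Au]. Positivity of $h(Y)$ is arranged using (A).
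* **(C)** Let $\mathcal A$ be free and ergodic. Any factor of $\mathcal A\times(\text{Bernoulli})$ containing $\mathcal A$ is generated by $\mathcal A$ and an i.i.d. field independent of $\mathcal A$ ([T] for $d=1$, [DP] in general). The Bernoulli action may have infinite entropy.
* **(D)** A free ergodic action with entropy less than $H(p)$, where $p$ is a finite probability vector, has a generator with distribution $p$ (see [Se]).
* **(E)** Let $\phi$ be continuous and bounded above on a complete metric space with metric $\rho$, let $x$ be a point and let $\epsilon>0$. Then there is $y$ with $\phi(y)\ge\phi(x)+\epsilon\rho(x,y)$ and $\phi(z)\le\phi(y)+\epsilon\rho(z,y)$ for all $z$ [E].

## §1 Main results

### 1.1 Gibbs models

**Theorem 1.** *Let $d\ge1$ and $|S|\ge3$, and let $\Omega$ be an ergodic $\mathbb Z^d$-action with $0<h(\Omega)<\log|S|$. For every $\epsilon>0$ there is a potential $G$ on $X=S^{\mathbb Z^d}$ such that:*

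1. *$G$ has exactly one equilibrium measure $\mu$, and $\mu$ is the only shift invariant $G$-Gibbs measure;*
2. *$(X,\mu,T)$ is isomorphic to $\Omega$;*
3. *$G$ is within distance $\epsilon$ of a site potential in the norm $\|\cdot\|$.*

**Remarks.**

1) The entropy hypothesis is sharp. A shift invariant Gibbs measure has $h(\mu)\ge H(x_0\mid x_k,\,k\ne0)>0$. Also $h(\mu)<\log|S|$ unless $\mu$ is the uniform product measure.

2) Taking $\Omega=Y\times(\text{Bernoulli})$ shows that every ergodic action $Y$ of zero entropy is the Pinsker factor of a Gibbs measure. Any spectral or mixing behaviour compatible with finite, positive entropy occurs for a Gibbs measure, already when $d=1$.

3) The construction takes place on two spins. The others are used only to adjust the entropy at the end.

### 1.2 The exchangeable $\sigma$-algebra

Write $\mathfrak I(\mathcal R)$ for the $\sigma$-algebra of Borel sets invariant under a relation $\mathcal R$. Thus $\mathfrak I(\mathfrak T)=\bigcap_\Lambda\sigma(x_{\Lambda^c})$ is the full tail. The larger algebra $\mathfrak I(\mathcal E)$ also keeps track of the numbers of spins of each kind in $\Lambda$.

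**Theorem 2.** *Every ergodic $\mathbb Z^d$-action with finite, positive entropy has a finite generator for which $\mathfrak I(\mathcal E)$, $\mathfrak I(\mathfrak T)$ and the Pinsker algebra coincide modulo null sets. In particular, such an action is K if and only if it has a finite generator whose law is $\mathcal E$-ergodic.*

### 1.3 Decay of the potential

For a potential $G$ put
$$b_G(\Lambda)=\sum_k|\Lambda\,\triangle\,(\Lambda+k)|\operatorname{osc}_kG .$$
By dominated convergence, $b_G(\Lambda_L)=o(L^d)$. For local or Hölder potentials, $b_G(\Lambda_L)=O(L^{d-1})$.

For a finite partition $\alpha$ of an action, let $N(\alpha,\eta,\Lambda)$ be the least number of Hamming balls of radius $\eta|\Lambda|$ covering the $\alpha$-names over $\Lambda$ of a set of measure at least $1-\eta$. The growth of these numbers is the slow entropy of [KT].

**Theorem 3.** *Let $\mu\in\mathcal P$ be ergodic and $G$-Gibbs, let $\alpha$ be a finite partition in its Pinsker algebra, and let $\eta>0$. Then $N(\alpha,\eta,\Lambda)\le2e^{4b_G(\Lambda)}$ for all large cubes $\Lambda$.*

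**Remark.** Given positive numbers $a_L=o(L^d)$, there is an ergodic action of zero entropy for which some $\log N(\alpha,\eta,\Lambda_L)$ is not $O(a_L)$ (see [V]). Multiply it by a Bernoulli action. Theorem 3 then shows that, for any fixed summable sequence $(o_k)$, theorem 1 fails for potentials with $\operatorname{osc}_kG=O(o_k)$, whatever the number of spins.

## §2 Boundary energy and stable measures

**Boundary lemma.** *If $\mu$ is $G$-Gibbs, then*
$$g_\Lambda(a|x)\le e^{4b_G(\Lambda)}\mu(x_\Lambda=a)\quad\text{for all }\Lambda,\ a,\ x. \tag{1}$$
*Every shift invariant $G$-Gibbs measure is an equilibrium measure.*

*Proof.* Write $b=b_G(\Lambda)$, fix $o\in X$, and put
$$E(a)=\sum_{j\in\Lambda}G(T_j(ao)),\qquad Z_\Lambda=\sum_ae^{E(a)},\qquad \rho(a)=e^{E(a)}/Z_\Lambda .$$
Summing oscillations gives
$$\Big|\sum_{j\in\Lambda}G(T_j(ax))-E(a)\Big|\le\frac b2,\qquad\sum_{j\notin\Lambda}|G(T_j(ax))-G(T_j(a'x))|\le\frac b2 .$$
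Hence $e^{-2b}\rho(a)\le g_\Lambda(a|x)\le e^{2b}\rho(a)$. The same bounds hold for $\mu(x_\Lambda=a)$, and (1) follows.

If $\mu$ is also invariant, these bounds give
$$H(\mu_\Lambda)+|\Lambda|\int G\,d\mu\ge\log Z_\Lambda-3b .$$
For any $\nu\in\mathcal P$, Jensen's inequality gives $H(\nu_\Lambda)+|\Lambda|\int G\,d\nu\le\log Z_\Lambda+b$. Divide by $|\Lambda|$ and let $\Lambda=\Lambda_L$, $L\to\infty$. ∎

From here to the last step of §4, the spins are $\{0,1\}$.

Call $\nu\in\mathcal P$ *$(G,\epsilon)$-stable* if
$$F_G(\mu)\le F_G(\nu)+\epsilon\,\bar d(\mu,\nu)\qquad\text{for all }\mu\in\mathcal P .$$
The point of this notion is that the deficit of a stable measure can be made arbitrarily small without changing the measure.

**Duality lemma.** *Let $G$ be local, $\nu$ be $(G,\epsilon)$-stable and $\delta>0$. There is a local $G'$ with $\|G'-G\|\le\epsilon$ and $\operatorname{def}_{G'}(\nu)\le\delta$.*

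*Proof.* Let $\mathcal K$ be the convex set of local $\Phi$ with $\|\Phi\|\le\epsilon$. If $f$ is 1-Lipschitz on $\{0,1\}^\Lambda$, then $\epsilon f/|\Lambda|\in\mathcal K$. By Kantorovich duality,
$$\inf_{\Phi\in\mathcal K}\int\Phi\,d(\mu-\nu)\le-\epsilon\,\bar d(\mu,\nu).$$
Stability therefore gives
$$\sup_{\mu\in\mathcal P}\ \inf_{\Phi\in\mathcal K}\ \big(F_{G+\Phi}(\mu)-F_{G+\Phi}(\nu)\big)\le0 .$$
The expression in brackets is affine in each variable, and upper semicontinuous in $\mu$ on the compact set $\mathcal P$. By the minimax theorem [F] we may exchange the supremum and the infimum. Thus $\inf_{\Phi\in\mathcal K}\operatorname{def}_{G+\Phi}(\nu)\le0$. ∎

Let $Y$ be an ergodic action with finite, positive entropy. Let $W$ be the product of $Y$ with uncountably many independent i.i.d. fields, uniformly distributed on $[0,1]$. **All processes below are defined on $W$**, whose measure and expectation are denoted $m$ and $\mathbb E$.

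Countably many measurable functions involve only countably many of these fields. So the results of 0.4 apply to them, and there is always a *fresh* field, independent of everything considered so far.

**Simulation lemma.** *Let $G$ be local. If $F_G(z)\le F_G(x)+\epsilon|z-x|$ for all processes $z$, then the law $\nu$ of $x$ is $(G,\epsilon)$-stable.*

*Proof.* Let $\mu\in\mathcal P$ and $\Lambda=\Lambda_L$. Take a coupling of $\nu_\Lambda$ and $\mu_\Lambda$ with mean Hamming distance at most $|\Lambda|\bar d(\mu,\nu)$. From a fresh field, build a tower of side $L$ covering the origin with probability $t>1-1/L$.

Using another fresh field, define $z$ by applying the coupling to $x$, independently in each block. Put $z=x$ off the blocks. Then $|z-x|\le\bar d(\mu,\nu)$, and $\mathbb EG(z)\to\int G\,d\mu$ as $L\to\infty$.

Condition on the tower and consider $M$ blocks, with union $\Delta$. Relative entropy with respect to the product of the block marginals decreases when independent channels are applied to the blocks. Therefore
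$$MH(\mu_\Lambda)-H(z_\Delta)\le MH(\nu_\Lambda)-H(x_\Delta)\le M\big(H(\nu_\Lambda)-|\Lambda|h(\nu)\big).$$
It follows that
$$h(z)\ge t\big(h(\mu)-H(\nu_\Lambda)/|\Lambda|+h(\nu)\big),$$
and the right side tends to $h(\mu)$. Apply the hypothesis to $z$ and let $L\to\infty$. ∎

## §3 Writing a factor into a stable process

Fix $0<\beta\le\frac12$ and $0<c<1$, and put $c_j=c(\beta/20)^j$ for $j\ge1$. Then $\sum_jc_j<c$ and $\sum_{i>j}c_i\le\beta c_j/19$.

**Coding lemma.** *There is $\gamma_0=\gamma_0(\beta,c)>0$ with the following property. Suppose we are given:*

* *a factor $\mathcal A$ with $0<h(\mathcal A)<\gamma_0$;*
* *disjoint sets $C_j\in\mathcal A$ with $m(C_j)=c_j$, whose union we call $C$;*
* *a process $y$, a measurable function $q:W\to[\beta,1-\beta]$, and a fresh uniform field $U$.*

*For $\mathcal A$-measurable $\theta:W\to\{-1,0,1\}$, define a process $x^\theta$ by*
$$x^\theta_0=y_0\ \text{ off }C,\qquad x_0^\theta=1_{[U_0<q+\beta\theta]}\ \text{ on }C .$$
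*Then $\theta$ can be chosen so that $\mathcal A\subset\sigma(x^\theta)$.*

*Proof.* Choose $0<\eta_j\le\frac18$ for $j\ge0$, with
$$H(4\eta_j)<\beta^2c_{j+1}^2/144. \tag{2}$$
Note that $\eta_j\to0$. Put $\gamma_0=H(\eta_0)$. By (D) there is a process $u$ with $\sigma(u)=\mathcal A$ and $m(u_0=1)=\eta_0$.

Let $V_j(\omega)=\{k:T_k\omega\in C_j\}$ and $V_{>j}=\bigcup_{i>j}V_i$. We define $\theta$ on $C_1,C_2,\dots$ in turn. Let $x^{(j)}$ be the process obtained when $\theta$ is set to $0$ on $C_i$ for $i>j$. We also construct local functions $D_j:\{0,1\}^{\mathbb Z^d}\to\{0,1\}$ and sets $B_j\subset W$ with $m(B_j)\le\eta_j$, such that

$(*)_j$ if $\omega\notin B_j$, then $D_j(x)=u_0(\omega)$ for every configuration $x$ agreeing with $x^{(j)}(\omega)$ off $V_{>j}(\omega)$.

This suffices. The final process will satisfy $m(D_j(x^\theta)\ne u_0)\le\eta_j\to0$, so $u_0$ is $\sigma(x^\theta)$-measurable.

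Start with $D_0=0$ and $B_0=[u_0=1]$. Suppose $(*)_{j-1}$ holds.

**The code.** Take $L$ large and put $\Lambda=\Lambda_L$, $N=L^d$ and $\tau=\beta c_jN$. Choose a tower of side $L$ in $\mathcal A$ covering the origin with probability greater than $1-\eta_j/2$. Call a pair $(k,w)\in\mathbb Z^d\times\{0,1\}^\Lambda$ *true* if $k+\Lambda$ is a block and $u_{k+\Lambda}=w$. Otherwise call it *false*.

Let $\xi(w,v)$, for $w\in\{0,1\}^\Lambda$ and $v\in\Lambda$, be independent fair signs. If $(k,w)$ is true, $v\in\Lambda$ and $k+v\in V_j$, put $\theta(T_{k+v}\omega)=\xi(w,v)$. At points of $V_j$ outside the blocks, put $\theta=0$. For each $\xi$, this defines an $\mathcal A$-measurable function on $C_j$.

The *score* of a pair on a configuration $x$ is
$$s(k,w;x)=\sum_{v\in\Lambda}\xi(w,v)\,x_{k+v}.$$

**Four likely events.** Choose $\omega$ and $\xi$ independently, and consider the following events.

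(a) The origin lies in a block.

(b) Every translate of $\Lambda$ containing the origin has at least $0.9c_jN$ points of $V_j$, at most $0.1\tau$ points of $V_{>j}$, and at most $2\eta_{j-1}N$ points $n$ with $T_n\omega\in B_{j-1}$.

(c) The true pair $(k,w)$ with $0\in k+\Lambda$ has $s(k,w;x^{(j)})\ge0.8\tau$.

(d) Every false pair $(k,w)$ with $0\in k+\Lambda$, and with $w$ within Hamming distance $4\eta_{j-1}N$ of $u_{k+\Lambda}$, has $s(k,w;x^{(j)})<\tau/4$.

The probability of (b) tends to $1$ as $L\to\infty$. To see this, cut $[-L,L]^d$ into a large fixed number of cubes and apply the ergodic theorem to each.

For (c), condition on everything except $\xi$ and $U$. The terms of the true score are then independent and bounded by $1$. They have mean $\beta$ on $V_j$ and mean $0$ elsewhere. By Chebyshev's inequality, the probability that (a) and (b) hold but (c) fails tends to $0$.

For (d), fix $\omega$ and a false pair $(k,w)$. Each spin $x^{(j)}_{k+v}$ depends on at most one sign. This sign is not $\xi(w,v)$, since otherwise the pair would be true. So the score has mean $0$.

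The score depends on at most $2N$ signs. Each of them occurs at most once as a coefficient. Each also affects at most one spin in $k+\Lambda$, because corresponding sites of distinct blocks are at least $L$ apart in some coordinate. Thus changing one sign changes the score by at most $3$. By the bounded differences inequality,
$$\operatorname{Prob}\big(s(k,w;x^{(j)})\ge\tau/4\big)\le\exp\Big(-\frac{(\tau/4)^2}{9N}\Big)=e^{-\beta^2c_j^2N/144}.$$
At most $Ne^{H(4\eta_{j-1})N}$ pairs are involved in (d). By (2), the probability of (d) tends to $1$.

We can therefore fix $L$ and $\xi$ so that the set $B_j$ on which one of (a)–(d) fails has measure at most $\eta_j$.

**The decoder.** Given a configuration $x$, say that $(k,w)$ is *accepted* if

* $0\in k+\Lambda$;
* $w$ is within distance $2\eta_{j-1}N$ of $(D_{j-1}(T_{k+v}x))_{v\in\Lambda}$;
* $s(k,w;x)\ge\tau/2$.

If exactly one pair $(k,w)$ is accepted, put $D_j(x)=w_{-k}$. Otherwise put $D_j(x)=0$. This is a local function.

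Let $\omega\notin B_j$, and let $x$ agree with $x^{(j)}(\omega)$ off $V_{>j}$. Then $x$ agrees with $x^{(j-1)}(\omega)$ off $V_{>j-1}$. By $(*)_{j-1}$ and (b), the word $(D_{j-1}(T_{k+v}x))_v$ is within $2\eta_{j-1}N$ of $u_{k+\Lambda}$ whenever $0\in k+\Lambda$. By (b) again, the scores of these pairs on $x$ and on $x^{(j)}$ differ by at most $0.1\tau$.

So the true pair is accepted by (c), and no false pair is accepted by (d). This proves $(*)_j$. ∎

**Proposition 3.1.** *Let $G$ be local and $\epsilon,\eta>0$. There is $\gamma>0$, depending only on $G,\epsilon,\eta$, with the following property. If $\mathcal A$ is a factor of $W$ with $0<h(\mathcal A)<\gamma$ and $x$ is a process, then there is a $(G,\epsilon)$-stable process $x'$ with*
$$\mathcal A\subset\sigma(x'),\qquad|x'-x|\le\frac2\epsilon\operatorname{def}_G(x)+\eta .$$

*Proof.* Suppose $G$ depends on the coordinates in $[-R,R]^d$, and put $K=(4R+1)^d$. The kernel $g(s|z)=g_{\{0\}}(s|z)$ depends on the coordinates of $z$ in $[-2R,2R]^d\setminus\{0\}$. It is bounded below by some $a>0$. Put
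$$\beta=\min\Big(\frac a2,\frac{\epsilon a}{8K}\Big),\qquad c=\min\Big(\frac\eta2,\frac1{2(2R+1)^d}\Big),\qquad\gamma=\min\Big(\gamma_0(\beta,c),\frac{\epsilon\eta}4\Big).$$

Using the corners of a tower of side $2R+1$ in $\mathcal A$, choose sets $C_j$ as in the coding lemma so that distinct points of $V=\{k:T_k\omega\in C\}$ are more than $2R$ apart in the maximum norm. For a process $z$, let $z^\circ$ be $z$ with its spins on $V$ set to $0$. On $C$ we have $g(\cdot|z)=g(\cdot|z^\circ)$.

**A free energy that ignores $V$.** Put
$$\phi(z)=h(z|\mathcal A)+\mathbb EG(z),\qquad\phi^\circ(z)=h(z^\circ|\mathcal A)+\mathbb EG(z^\circ)-\mathbb E\big[1_C\log g(0|z^\circ)\big].$$
No translate of $[-R,R]^d$ contains two points of $V$. By stationarity,
$$\mathbb EG(z)-\mathbb EG(z^\circ)=\mathbb E\Big[1_C\log\frac{g(z_0|z)}{g(0|z)}\Big].$$

For $\theta$ as in the coding lemma, put
$$g^\theta(1|z)=g(1|z)+\beta\theta,\qquad g^\theta(0|z)=g(0|z)-\beta\theta,\qquad\Gamma_\theta(z)=\mathbb E\Big[1_C\log\frac{g^\theta(z_0|z)}{g(z_0|z)}\Big].$$
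The addition formula for entropy gives
$$\phi(z)+\Gamma_\theta(z)=\phi^\circ(z)+h\big(z\,|\,\sigma(z^\circ)\vee\mathcal A\big)+\mathbb E\big[1_C\log g^\theta(z_0|z)\big]\le\phi^\circ(z). \tag{3}$$
For the inequality, bound the relative entropy by $H(z_0\mid\sigma(z^\circ)\vee\mathcal A)$ and apply Gibbs' inequality. Equality holds if, given $\sigma(z^\circ)\vee\mathcal A$, the spins on $V$ are independent with the laws prescribed by $g^\theta$.

The integrand in $\Gamma_\theta$ is bounded by $2\beta/a$ and depends on at most $K$ spins of $z$. Hence
$$|\Gamma_\theta(z)-\Gamma_\theta(z')|\le\tfrac\epsilon2|z-z'|. \tag{4}$$

**Choice of the spins off $V$.** Take $\theta=0$ in (3) and resample the spins on $V$. This shows that $\phi^\circ\le\sup_{\mathcal P}F_G$. Also
$$\phi^\circ(x)\ge\phi(x)\ge F_G(x)-h(\mathcal A).$$
The function $\phi^\circ$ is continuous. By (E) there is a process $y$ with
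$$|y-x|\le\tfrac2\epsilon\big(\operatorname{def}_G(x)+h(\mathcal A)\big),\qquad\phi^\circ(z)\le\phi^\circ(y)+\tfrac\epsilon2|z-y|\quad\text{for all }z .$$
Since $\phi^\circ$ ignores the spins on $V$, we may replace $z$ by $y$ on $V$ before applying the second inequality. That inequality therefore remains true with $y$ replaced by any process agreeing with $y$ off $V$.

**Choice of the spins on $V$.** Apply the coding lemma to $y$ with $q=g(1|y)$, and let $x'=x^\theta$. Then $\mathcal A\subset\sigma(x')$ and $|x'-y|\le c$. This gives the required bound on $|x'-x|$.

Equality holds in (3) for $x'$. So for every process $z$, by (3) and (4),
$$\phi(z)\le\phi^\circ(z)-\Gamma_\theta(z)\le\phi(x')+\Gamma_\theta(x')-\Gamma_\theta(z)+\tfrac\epsilon2|z-x'|\le\phi(x')+\epsilon|z-x'| .$$
Finally, $F_G(z)\le h(\mathcal A)+\phi(z)$, with equality for $z=x'$ because $\mathcal A\subset\sigma(x')$. The simulation lemma shows that $x'$ is $(G,\epsilon)$-stable. ∎

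## §4 Rematching and the proof of theorem 1

The next lemma is a relative version of the Burton–Rothstein principle [BR] that isomorphisms are dense among ergodic joinings of Bernoulli shifts of equal entropy.

**Rematching lemma.** *Suppose $Y=\mathcal A\times(\text{Bernoulli})$ with $h(\mathcal A)>0$. Let $\mathcal B\supset\mathcal A$ be a countably generated factor of $W$, and let $x'$ be a process with $\mathcal A\subset\sigma(x')$ and $h(x')=h(\mathcal B)$. Let $\bar x$ be a $\mathcal B$-measurable process and $\eta>0$. Then there is a process $x''$ with the same law as $x'$ such that*
$$\sigma(x'')=\mathcal B,\qquad|x''-\bar x|<|x'-\bar x|+\eta .$$

*Proof.* By (C) and (A), $\mathcal B=\mathcal A\vee\sigma(b)$ and $\sigma(x')=\mathcal A\vee\sigma(b')$. Here $b$ and $b'$ are i.i.d. fields with the same finite distribution $p$, each independent of $\mathcal A$. Let $u$ be a finite generator of $\mathcal A$.

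Let $b''$ be any i.i.d. field with distribution $p$, independent of $\mathcal A$. Let $x'(b'')$ be obtained from $(u,b'')$ by the code that gives $x'$ from $(u,b')$. It has the same law as $x'$ and generates $\mathcal A\vee\sigma(b'')$.

Approximate the codes for $\bar x$ and $x'$ by local ones. This gives a local function $\kappa$, with values in $\{0,1\}$, such that $\mathbb E\kappa(u,b,b'')$ is within $\eta/3$ of $|x'(b'')-\bar x|$ for all such $b''$. It therefore suffices to find $b''$ with
$$\mathcal A\vee\sigma(b'')=\mathcal B,\qquad\mathbb E\kappa(u,b,b'')<\mathbb E\kappa(u,b,b')+\eta/3. \tag{5}$$

Take a tower in $\mathcal A$ of large side $L$, covering the origin with probability greater than $1-1/L$. Put $\Lambda=\Lambda_L$. Condition on $\Lambda$ being a block with $u_\Lambda=w$. Then $(a,a')=(b_\Lambda,b'_\Lambda)$ is a coupling of $p^\Lambda$ with itself. Let $K_w(a,a')$ be the sum of those translates of $\kappa$ which involve only sites of $\Lambda$. Changing one letter changes $K_w$ by $O(1)$.

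The *type* of a word is its vector of letter counts. Let $t$ be the type of a third, independent word with law $p^\Lambda$. Convert each of $a,a'$ into a word of type $t$ by changing as few letters as possible, choosing uniformly among the ways of doing so. The expected number of changes is $O(|\Lambda|^{1/2})$. Given $t$, each new word is uniform on the words of type $t$, by symmetry.

By Birkhoff's theorem on doubly stochastic matrices, the resulting coupling on each type class is a mixture of permutations. On each class choose a permutation whose mean cost $K_w$ is at most that of the coupling. We obtain a permutation $\pi_w$ of all words, preserving $p^\Lambda$, with
$$\mathbb EK_w(a,\pi_wa)\le\mathbb EK_w(a,a')+O(|\Lambda|^{1/2}).$$

Define $b''$ by applying $\pi_w$ to $b$ in each block with $u$-name $w$, and put $b''=b$ off the blocks. Given $\mathcal A$, this operation is invertible and preserves the product measure. Sites outside the blocks or near their boundaries have density $O(1/L)$. So (5) holds for large $L$. ∎

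Call a process $x$ *faithful* if $Y\subset\sigma(x)$ and $h(x)>h(Y)$.

**Proposition 4.1.** *Let $x$ be faithful and $\epsilon,\eta>0$. There is $\delta>0$ such that, for every local $G$ with $\operatorname{def}_G(x)\le\delta$, there is a faithful $(G,\epsilon)$-stable process $x''$ with $|x''-x|<\eta$.*

It is essential that $\delta$ does not depend on $G$.

*Proof.* By (C) and (A), $\sigma(x)=Y\vee\sigma(b)$, where $b$ is a nontrivial finite-valued i.i.d. field independent of $Y$. Replace $b_0$ by a constant on a $Y$-measurable set of small positive measure. Let $\mathcal B_0$ be generated by $Y$ and the resulting field. Then $h(\mathcal B_0)<h(x)$. If the set is small enough, there is a $\mathcal B_0$-measurable process $\bar x$ with $|\bar x-x|<\eta/4$.

Choose $0<\eta'<\eta/4$ so that $|x'-x|\le\eta'$ implies $h(x')>h(\mathcal B_0)$. Put $\delta=\epsilon\eta'/4$.

Now let $G$ be given, and let $\gamma$ be the constant of proposition 3.1 for $G,\epsilon,\eta'/2$. By (B), $Y=\mathcal A\times(\text{Bernoulli})$ with $0<h(\mathcal A)<\gamma$. Proposition 3.1 gives a $(G,\epsilon)$-stable process $x'$ with $\mathcal A\subset\sigma(x')$ and $|x'-x|\le\eta'$.

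Let $\mathcal B$ be generated by $\mathcal B_0$ and a fresh i.i.d. field of entropy $h(x')-h(\mathcal B_0)$. The rematching lemma gives $x''$ with the law of $x'$, with $\sigma(x'')=\mathcal B$, and with $|x''-\bar x|<3\eta/4$. This process is faithful. It is $(G,\epsilon)$-stable because stability depends only on the law. Finally, $|x''-x|<\eta$. ∎

### Proof of theorem 1

Write $S=\{0,1,\dots,s-1\}$ and $h=h(\Omega)$.

**Step 1: the initial process.** The function $H(t)+t\log(s-1)$ increases from $0$ to $\log s$ on $[0,1-1/s]$. Since $s\ge3$, taking $t$ slightly beyond the point where it equals $h$ gives $0<t<1$ with
$$H(t)<h<H(t)+t\log(s-1).$$
Choose $\eta>0$ so small that every process $x$ within $2\eta$ of an i.i.d. process with density $t$ satisfies
$$\tfrac12H(t)<h(x)<h<h(x)+m(x_0=1)\log(s-1). \tag{6}$$

Let $G_0$ be a site potential on $\{0,1\}^{\mathbb Z^d}$ whose equilibrium measure is i.i.d. with density $t$. Put $\epsilon_n=\epsilon/(5(n+1)!)$ for $n\ge0$. Let $\gamma$ be the constant of proposition 3.1 for $G_0,\epsilon_0,\eta$. By (B), write
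$$\Omega=Y\times(\text{Bernoulli}),\qquad0<h(Y)<\min\big(\gamma,\tfrac12H(t)\big),$$
and form $W$ from this $Y$.

Apply proposition 3.1 with $\mathcal A=Y$ to an i.i.d. process with density $t$. We obtain a $(G_0,\epsilon_0)$-stable process $x^{(0)}$ within $\eta$ of it. This process is faithful by (6).

**Step 2: the induction.** Let $u$ be a finite generator of $Y$. Let $f_0,f_1,\dots$ be nonzero multiples of indicators of cylinders, with $\|f_n\|\le1$. We arrange that each cylinder occurs infinitely often, always with the same multiple.

Suppose $G_n$ is local, and $x^{(n)}$ is faithful and $(G_n,\epsilon_n)$-stable, with law $\nu_n$. There is a local function $D_n$ with $m(D_n(x^{(n)})\ne u_0)<1/(n+1)$. Choose $r_n>0$ so that this inequality persists for all processes within $r_n$ of $x^{(n)}$. Put
$$\eta_n=2^{-n-2}\min(\eta,r_0,\dots,r_n).$$
Let $\delta_n\le\epsilon_n/(n+1)$ be a constant given by proposition 4.1 for $x^{(n)},\epsilon_{n+1},\eta_n$.

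By the duality lemma there is a local $G_n'$ with $\|G_n'-G_n\|\le\epsilon_n$ and $\operatorname{def}_{G'_n}(\nu_n)\le\delta_n/2$. For a cube $\Lambda$ put
$$\Phi_n=-\epsilon_n\Big|\frac1{|\Lambda|}\sum_{k\in\Lambda}f_n\circ T_k-\nu_n(f_n)\Big|,\qquad G_{n+1}=G_n'+\Phi_n .$$
Then $\|\Phi_n\|\le\epsilon_n$. Since $\nu_n$ is ergodic, we can take $\Lambda$ so large that $\int\Phi_n\,d\nu_n\ge-\delta_n/2$. Jensen's inequality now gives, for all $\mu\in\mathcal P$,
$$F_{G_{n+1}}(\mu)-F_{G_{n+1}}(\nu_n)\le\delta_n-\epsilon_n|\mu(f_n)-\nu_n(f_n)|. \tag{7}$$
In particular $\operatorname{def}_{G_{n+1}}(\nu_n)\le\delta_n$. Proposition 4.1 supplies a faithful $(G_{n+1},\epsilon_{n+1})$-stable process $x^{(n+1)}$ with $|x^{(n+1)}-x^{(n)}|<\eta_n$.

**Step 3: the limit.** The processes $x^{(n)}$ converge to a process $x$, with law $\nu$. It satisfies (6). It is within $r_n$ of $x^{(n)}$ for every $n$, so $Y\subset\sigma(x)$.

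Modulo constants, the potentials $G_n$ converge to a potential $G_\infty$ with
$$\|G_\infty-G_0\|\le2\sum_n\epsilon_n<\epsilon,\qquad\|G_\infty-G_{n+1}\|=o(\epsilon_n).$$
By (7), for every $\mu\in\mathcal P$,
$$F_{G_\infty}(\mu)-F_{G_\infty}(\nu_n)\le o(\epsilon_n)-\epsilon_n|\mu(f_n)-\nu_n(f_n)| .$$
Since $F_{G_\infty}(\nu_n)\to F_{G_\infty}(\nu)$, the measure $\nu$ is an equilibrium measure for $G_\infty$.

If $\mu$ is any equilibrium measure, the left side is nonnegative. So $|\mu(f_n)-\nu_n(f_n)|\to0$. Every cylinder occurs infinitely often, and hence $\mu=\nu$.

**Step 4: adjusting the entropy.** By (6) there is a strictly positive probability vector $p$ on $\{1,\dots,s-1\}$ with
$$h(x)+m(x_0=1)H(p)=h .$$
Using a fresh field, replace the $1$'s of $x$ by independent labels with law $p$. The resulting $S$-valued field has entropy $h$ and generates a factor containing $Y$. Let $\mu$ be its law. By (C) and (A), $(X,\mu,T)$ is isomorphic to $\Omega$.

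For $z\in X$ put $\bar z_k=1_{[z_k\ne0]}$, and define
$$G(z)=G_\infty(\bar z)+1_{[z_0\ne0]}\log p(z_0).$$
This potential is within $\epsilon$ of a site potential.

Let $\lambda$ be a shift invariant probability on $X$, with image $\bar\lambda$ under $z\mapsto\bar z$. Then
$$h(\lambda)=h(\bar\lambda)+\inf_\Lambda\frac{H_\lambda(z_\Lambda\mid\bar z)}{|\Lambda|},\qquad \frac{H_\lambda(z_\Lambda\mid\bar z)}{|\Lambda|}\le-\int1_{[z_0\ne0]}\log p(z_0)\,d\lambda .$$
Equality holds for every cube $\Lambda$ exactly when, given $\bar z$, the labels are independent with law $p$. So $F_G(\lambda)\le F_{G_\infty}(\bar\lambda)$, with equality exactly in that case.

Thus $\mu$ is the unique equilibrium measure of $G$. Shift invariant $G$-Gibbs measures exist, and by the boundary lemma each of them equals $\mu$. ∎

## §5 Tail $\sigma$-algebras and the proofs of theorems 2 and 3

For Markov random fields, triviality of the full tail is compared with the K property in [HS]. The second part of the proof below follows the idea of [Sc] (see also §4 of [AN]).

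**Proposition 5.1.** *If $\mu\in\mathcal P$ is ergodic and $G$-Gibbs, with Pinsker algebra $\Pi$, then $\mathfrak I(\mathcal E)=\mathfrak I(\mathfrak T)=\Pi$ modulo $\mu$.*

*Proof.* **The tail is the Pinsker algebra.** By (1),
$$H(x_\Lambda\mid\mathfrak I(\mathfrak T))\ge H(x_\Lambda\mid x_{\Lambda^c})\ge H(x_\Lambda)-4b_G(\Lambda).$$
So the entropy of $\mu$ relative to $\mathfrak I(\mathfrak T)$ is $h(\mu)$. By the addition formula, $\mathfrak I(\mathfrak T)\subset\Pi$.

Conversely, tile $\mathbb Z^d$ by the translates of a cube $\Lambda$ of side $L$ under $L\mathbb Z^d$. Let $\mathcal F_\Lambda$ be generated by the tiles lexicographically preceding $\Lambda$. Both $H(x_\Lambda|\mathcal F_\Lambda)$ and $H(x_\Lambda|\mathcal F_\Lambda\vee\Pi)$ equal $L^dh(\mu)$. So $x_\Lambda$ and $\Pi$ are conditionally independent given $\mathcal F_\Lambda$.

Let $A\in\Pi$ and $f=\mu(A|\mathcal F_\Lambda)$. For every $A'\in\sigma(x_\Lambda)$, conditional independence gives
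$$\mu(A\triangle A')\ge\int\min(f,1-f)\,d\mu=\mu\big(A\triangle[f>\tfrac12]\big).$$
The left side can be made to tend to $0$ as $\Lambda\uparrow\mathbb Z^d$. Since $\mathcal F_\Lambda\subset\sigma(x_{\Lambda^c})$ and the latter algebras decrease, $A$ is tail measurable.

**Exchangeable sets are tail sets.** Fix distinct $a,b\in S$, and let $\pi_k$ interchange the spins $a$ and $b$ at the site $k$. The Radon–Nikodym derivatives of these maps are bounded by $e^{\|G\|}$. Approximation by local sets gives $\mu(B\triangle\pi_kB)\to0$ as $k\to\infty$, for every Borel set $B$.

Let $A\in\mathfrak I(\mathcal E)$ and put $C=(A\triangle\pi_0A)\cap[x_0=a]$. On $[x_0=a,\,x_k=b]$ the map $\pi_0\pi_k$ is a transposition of sites, so $1_A=1_{\pi_0A}\circ\pi_k$ there. Consequently $\mu(C\cap[x_k=b])\to0$.

The single site kernels are bounded below by some $c>0$. Approximating $C$ by local sets gives
$$\liminf_{k\to\infty}\mu(C\cap[x_k=b])\ge c\,\mu(C).$$
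Hence $\mu(C)=0$. The same argument applies to every ordered pair of spins and every site. So $A$ is invariant, modulo $\mu$, under a countable group whose orbit relation is $\mathfrak T$. ∎

### Proof of theorem 2

Apply theorem 1 with $|S|$ large enough. The coordinate at the origin is a generator, and proposition 5.1 applies to it. Conversely, the inclusion $\Pi\subset\mathfrak I(\mathfrak T)\subset\mathfrak I(\mathcal E)$ was proved without using the Gibbs property. So an action with an $\mathcal E$-ergodic finite generator is K. ∎

### Proof of theorem 3

By proposition 5.1, the $\alpha$-name $w(x)$ of $x$ over $\Lambda$ is a function of $x_{\Lambda^c}$. Approximate $\alpha$ by a local partition. For large cubes $\Lambda$, this gives a map $D$ from $S^\Lambda$ to $\alpha$-names with
$$\int\operatorname{dist}\big(D(x_\Lambda),w(x)\big)\,d\mu<\eta^2|\Lambda|/4 ,$$
where $\operatorname{dist}$ is the Hamming distance.

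For a name $w$, put $A_w=\{a\in S^\Lambda:\operatorname{dist}(D(a),w)<\eta|\Lambda|/2\}$. By Markov's inequality, applied twice, $g_\Lambda(A_{w(x)}|x)\ge\frac12$ for all $x$ in a set of measure at least $1-\eta$. For these $x$, (1) gives
$$\mu(x_\Lambda\in A_{w(x)})\ge\tfrac12e^{-4b_G(\Lambda)}.$$

Among the names of these $x$, choose a maximal family with mutual distances at least $\eta|\Lambda|$. The corresponding sets $A_w$ are disjoint, so the family has at most $2e^{4b_G(\Lambda)}$ members. The balls of radius $\eta|\Lambda|$ around them cover all these names. ∎
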